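\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\POmega}{\mathrm{P}\Omega}
\renewcommand{\wr}{\mathop{\mathrm{wr}}}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\Zent#1{{\bf Z}(#1)}

\begin{document}

\title[Regular cycles]{Regular cycles in finite primitive groups via the minimal degree}
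\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guest and Spiga proved that every element of a finite primitive group has a cycle as long as its order, unless the group lies between $\Alt(m)^r$ and $\Sym(m)\wr\Sym(r)$ acting on $r$-tuples of $k$-sets. We give a short proof. Like the original, it starts from the reduction to classical groups due to Giudici, Praeger and Spiga. For classical groups we replace the action-by-action estimates and the computer calculations with an induction on the number of primes dividing the order of the element. The induction is started by known results on the minimal degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a permutation group on a finite set $\Omega$. An orbit of a subgroup $A$ of $G$ is \textit{regular} if its length is $|A|$, and a \textit{regular cycle} of $g\in G$ is a regular orbit of $\langle g\rangle$. The study of regular cycles in primitive groups was begun by Siemons and Zalesski~\cite{SZ,SZ1} and continued by Emmett and Zalesski~\cite{EZ}.

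Regular cycles need not exist: $(1\,2)(3\,4\,5)$ has none on five points. There are similar examples in the action of $\Sym(m)$ on $k$-sets, and in the product actions built from it. Giudici, Praeger and Spiga~\cite{GPS} conjectured that there are no other primitive examples, and this was proved by Guest and Spiga~\cite{GS}.

\begin{theorem}[Guest--Spiga]\label{main}
Let $G$ be a finite primitive group on $\Omega$ containing an element with no regular cycle. Then, for some $k\geq1$, $r\geq1$ and $m\geq5$, we may identify $\Omega$ with the set of $r$-tuples of $k$-subsets of $\{1,\ldots,m\}$ so that $\Alt(m)^r\unlhd G\leq\Sym(m)\wr\Sym(r)$ in the product action.
\end{theorem}

Our purpose is to give a simpler proof. We take the same starting point as~\cite{GS}, namely the following earlier reduction.

\begin{theorem}[{\cite[Theorem~1.3]{GPS}}]\label{GPSthm}
If $(G,\Omega)$ is a counterexample to Theorem~$\ref{main}$, then $\Omega=\Delta^r$ and $T^r\unlhd G\leq H\wr\Sym(r)$ for some $r\geq 1$, where $H$ is primitive on $\Delta$, the socle $T$ of $H$ is a simple classical group, and some element of $H$ has no regular cycle on $\Delta$.
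\end{theorem}

Theorem~\ref{main} is therefore a consequence of the next statement, whose proof occupies the whole of~\cite{GS}.

\begin{theorem}\label{AS}
Let $G$ be an almost simple primitive group on $\Omega$ with classical socle $G_0$. If some element of $G$ has no regular cycle, then $G_0$ is permutation isomorphic to $\Alt(m)$ on $m$ points, with $m\in\{5,6,8\}$.
\end{theorem}

The main method of~\cite{GS} is to show that the fixed-point ratios of the subgroups of prime order in $\langle g\rangle$ have sum less than $1$. The number of summands is unbounded, so sharp estimates are needed for each kind of action. That proof draws on the bounds in~\cite{Bur,GK,LS}, on Aschbacher's theorem and an analysis of novelty maximal subgroups, on the cases settled in~\cite{EZ,SZ}, and on extensive machine computation.

We reduce the number of primes instead. Suppose that a cyclic group $A$ has no regular orbit and normalizes a smaller quasisimple group $K$. By induction, the part of $A$ that acts non-trivially on $K$ can be exchanged for a single element of prime order of $K$, and there is still no regular orbit (Lemma~\ref{exchange}). Applied inside centralizers, this leads in most cases to two non-identity elements with disjoint supports. One of them must fix at least half of the points, and the groups in which that happens were determined by Guralnick and Magaard~\cite{GM}. Subgroups of Singer cycles in prime dimension are left over, and a direct count deals with them.

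Besides Theorem~\ref{GPSthm} and standard facts about classical groups, we quote only Theorems~\ref{GMthm} and~\ref{LSthm} on the minimal degree, and we never add up more than three fixed-point ratios. The classification of finite simple groups is still present through the quoted results. The argument itself uses no computer, no result of~\cite{GS}, and no list of maximal subgroups other than Dickson's for $\PGL_2(q)$.

Some of the ingredients have precedents. The passage to square-free order is in~\cite{GPS}. Induction over the orbits of a smaller classical subgroup is the method of Liebeck and Saxl~\cite{LS}; see the sketch in~\cite[Section~2]{Survey}. Lemma~\ref{coprime} is routine coprime action, and related statements appear in~\cite[Section~4]{GPS} and~\cite[Section~2]{EG}. We have not seen the exchange of primes elsewhere.

\section{Preliminary results}

For a permutation $x$ of $\Omega$, we write $\Fix(x)$ for its set of fixed points and $\fpr(x)=|\Fix(x)|/|\Omega|$.

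\begin{lemma}\label{coprime}
Let $D\leq\Sym(\Omega)$ be a cyclic $p'$-group normalizing a $p$-group $Q\leq \Sym(\Omega)$. Suppose that $x\in D$ centralizes $\cent Qy$ for every $y\in D$ of prime order. Then each non-trivial orbit of $N=[Q,x]$ contains a point whose stabilizer in $D$ is trivial.
\end{lemma}

\begin{proof}
The group $N$ is $D$-invariant. By coprime action $N=[N,x]$, and so $\cent Nx\leq\Phi(N)$. Let $\Delta$ be a non-trivial $N$-orbit and let $D_1$ be its setwise stabilizer in $D$. By Glauberman's lemma, $D_1$ fixes some $\alpha\in\Delta$. Then $M=N_\alpha\Phi(N)$ is a proper $D_1$-invariant normal subgroup of $N$. Take $a\in N\setminus M$.

Suppose that $y\in D$ has prime order and fixes $\alpha^a$. Then $y\in D_1$ and $a^ya^{-1}\in N_\alpha$, so $y$ fixes the coset $Ma$. By coprime action $Ma$ meets $\cent Ny$. This is impossible, because $\cent Ny\leq\cent Nx\leq M$.
\end{proof}

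\begin{notation}\label{not}
From now on $G$ is an almost simple primitive group on $\Omega$. Its socle $G_0$ is a classical group over $\mathbb{F}_q$, of characteristic $p$, with natural module of dimension $n$. We write $\PSL_n^+(q)=\PSL_n(q)$ and $\PSL_n^-(q)=\PSU_n(q)\leq\PSL_n(q^2)$. In view of the usual isomorphisms, we take $n\geq3$, $n\geq4$ and $n\geq7$ in the unitary, symplectic and orthogonal cases respectively. We denote by $X\leq\Aut(G_0)$ the group of inner-diagonal automorphisms. Field, graph and graph-field automorphisms are as in~\cite[Definition~2.5.13]{GLS}.
\end{notation}

\subsection{Minimal degree}

The first result is due to Guralnick and Magaard~\cite[Theorem~1]{GM}. In this form it can also be read off from~\cite[Theorem~4]{BG}.

\begin{theorem}\label{GMthm}
If $\fpr(x)\geq1/2$ for some $x\in G\setminus\{1\}$, then up to permutation isomorphism one of the following holds.
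\begin{enumerate}
\item[(a)] $G_0=\Alt(m)$ acts on $k$-sets, where $1\leq k<m/2$.
\item[(b)] $G=\mathrm{O}^\pm_{2m}(2)$, with $m\geq3$, acts on the non-zero singular vectors or on the non-singular vectors.
\item[(c)] $G=\Sp_{2m}(2)$, with $m\geq3$, acts on the quadratic forms of minus type that polarize to the symplectic form.
\end{enumerate}
\end{theorem}

The second is needed only in Section~\ref{field}.

\begin{theorem}[{\cite[Theorem~1]{LS}}]\label{LSthm}
If $n\geq3$ and $q\geq4$, then $\fpr(x)\leq4/(3q)$ for all $x\in G\setminus\{1\}$.
\end{theorem}

\begin{lemma}\label{two}
Suppose that $G_0$ is not an alternating group in its natural action. Then any two elements $a,b\in G\setminus\{1\}$ move a common point.
\end{lemma}

\begin{proof}
We may assume that $a\neq b$ and that one of the cases of Theorem~\ref{GMthm} holds.

In (a) we have $2\leq k\leq m-2$. Choose letters $i\neq i^a$ and $j\neq j^b$. Some $k$-set contains exactly one of $i,i^a$ and exactly one of $j,j^b$, and both $a$ and $b$ move it.

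In (b), choose hyperplanes containing the fixed spaces of $a$ and of $b$. The vectors outside both hyperplanes include a coset of a subspace $W$ of dimension $2m-2>m$. The bilinear form does not vanish on $W$, so the quadratic form takes both values on this coset.

In (c), let $V$ be the natural module. A transvection over $\mathbb{F}_2$ is determined by its centre, so we can choose distinct non-zero vectors $e=v+v^a$ and $f=w+w^b$. A form $\varphi$ is moved by $a$ if $\varphi(e)\neq(v,e)$, and by $b$ if $\varphi(f)\neq(w,f)$. Define such a $\varphi$ on a non-degenerate $4$-space $U$ containing $e$ and $f$, and choose it on $U^\perp\neq0$ so that it has minus type on $V$.
\end{proof}

\subsection{Local subgroups}

Part (a) below is a form of the Borel--Tits theorem~\cite[3.1.3, 3.1.4]{GLS}. Part (b) is the usual description of the centralizer of a semisimple element~\cite[4.2.2]{GLS}. For the assertion about $A$, note that the semisimple and unipotent parts of a generator of $A$ both lie in the connected centralizer of $y$ in the algebraic group.

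\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] If $R$ is a non-trivial $p$-subgroup of $G_0$ and $Q={\bf O}_p(\norm XR)$, then $\cent XQ\leq Q\leq G_0$.
\item[(b)] Let $A\leq X$ be cyclic and let $y\in A$ have prime order different from $p$. The $p$-elements of $\cent{G_0}y$ generate a central product $K_1\cdots K_t$ of $t\geq0$ groups of Lie type in characteristic $p$, with ${\bf O}_p(K_i)=1$. The group $A$ normalizes each $K_i$ and induces inner-diagonal automorphisms on it. Each $K_i$ is quasisimple or has type $A_1(2)$, $A_1(3)$, ${}^2A_2(2)$ or $B_2(2)$.
\end{enumerate}
\end{lemma}

We call the $K_i$ the \textit{Lie components} of $\cent{G_0}y$. If $K_i/\Zent{K_i}$ is a simple alternating group, then $K_i$ has type $A_1(4)$, $A_1(5)$, $A_1(9)$ or $A_3(2)$.

\section{A reduction for classical groups}

For the rest of the paper, $(G,\Omega)$ is a counterexample to Theorem~\ref{AS} with $|G_0|$ minimal. A cyclic group has a regular orbit if and only if some point is moved by all of its elements of prime order. Hence $G$ has a cyclic subgroup of square-free order with no regular orbit.

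\begin{definition}
A subgroup $A\leq G$ is \textit{critical} if it is cyclic of square-free order, it has no regular orbit and, subject to this, the number $s$ of primes dividing $|A|$ is as small as possible.
\end{definition}

By Lemma~\ref{two},
\[
s\geq3.
\]
For $m\in\{5,6,8\}$, no automorphism of $\Alt(m)$ has order divisible by three primes. In particular, $G_0$ is not an alternating group.

\begin{definition}\label{adm}
Let $A$ be critical. A proper quasisimple subgroup $K$ of $G_0$ is \textit{admissible} for $A$ if $A$ normalizes $K$, the group $K/\Zent K$ is of Lie type, and the pair $(K/\Zent K,\,|A:\cent AK|)$ is none of
\[
(\Alt(5),6),\quad(\Alt(6),6),\quad(\Alt(8),6),\quad(\Alt(8),10),\quad(\Alt(8),15).
\]
\end{definition}

The next lemma drives the proof.

\begin{lemma}\label{exchange}
Let $A$ be critical and let $K$ be admissible for $A$.
\begin{enumerate}
\item[(a)] If $v\in K$ has prime order not dividing $|\cent AK|$, then the cyclic group $\cent AK\times\langle v\rangle$ has no regular orbit.
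\item[(b)] $|\cent AK|$ is neither $1$ nor a prime.
\item[(c)] If $p$ divides both $|K|$ and $|A:\cent AK|$, then $|A:\cent AK|=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) follows from (a) and $s\geq3$. Part (c) follows from (a), with $|v|=p$, and the minimality of $s$. To prove (a), we show that each point $\alpha$ moved by $v$ has a non-trivial stabilizer in $\cent AK$.

Let $\Delta=\alpha^K$, let $A_1$ be the setwise stabilizer of $\Delta$ in $A$, and put $Y=KA_1$. Choose a $Y$-invariant partition $\mathcal B$ of $\Delta$, with at least two parts, on which $Y$ induces a primitive group $\overline Y$. The image $\overline K$ is transitive and perfect, hence non-abelian. An abelian minimal normal subgroup of a primitive group is self-centralizing, so the soluble normal subgroup $\cent YK$ acts trivially on $\mathcal B$. Thus $\overline Y=Y/\cent YK$ is almost simple with socle $K/\Zent K$.

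Suppose that $\overline{A_1}$ has no regular orbit on $\mathcal B$. By Theorem~\ref{GPSthm} and the minimality of $|G_0|$, the group $\overline Y$ is $\Alt(m)$ or $\Sym(m)$ of degree $m\in\{5,6,8\}$. So $|\overline{A_1}|=6$, or $m=8$ and $|\overline{A_1}|\in\{10,15\}$. The square-free multiple $|A:\cent AK|$ of $|\overline{A_1}|$ has at most two prime divisors, so the two numbers are equal. This contradicts admissibility.

Now take $\beta$ in a part of $\mathcal B$ that lies in a regular $\overline{A_1}$-orbit. We have $A_\beta\leq A_1$, because $A$ permutes the $K$-orbits, and hence $A_\beta\leq\cent AK$. Therefore $A_\beta$ fixes every point of $\beta^K$, including $\alpha$. Finally $A_\beta\neq1$, since $A$ has no regular orbit.
\end{proof}

\begin{proposition}\label{reduction}
A critical subgroup $A$ satisfies one of the following.
\begin{description}
\item[Case $(i)$] $A$ contains a field or graph-field automorphism of prime order.
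\item[Case $(ii)$] $A=\langle x\rangle\times B$, where $x$ is a graph automorphism of order $2$ or $3$ and $B\leq X$.
\item[Case $(iii)$] $A\leq X$ and $A$ normalizes a non-trivial $p$-subgroup of $G_0$.
\item[Case $(iv)$] $A\leq X$ and $A$ normalizes no such subgroup.
\end{description}
\end{proposition}

\begin{proof}
An element of prime order outside $X$ is a field, graph-field or graph automorphism~\cite[2.5.13, 4.9.1]{GLS}. So, outside Case $(i)$, the cyclic group $AX/X$ embeds in $\Sym(3)$.
\end{proof}

To prove Theorem~\ref{AS}, we show that none of the four cases occurs.

\section{Linear and unitary groups of prime dimension}

We first treat the situation in which there is no subgroup $K$ to use. Let $G_0=\PSL_n^\epsilon(q)$ with $n$ prime. A \textit{Singer subgroup} $S$ of $X=\PGL_n^\epsilon(q)$ is an irreducible maximal torus. It is cyclic of order $(q^n-\epsilon)/(q-\epsilon)$, and $|\norm XS:S|=n$. As $n$ is prime, each non-identity element of $S$ is irreducible and lies in no other Singer subgroup.

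\begin{lemma}\label{singer}
With this notation, no critical subgroup lies in $S$.
\end{lemma}

\begin{proof}
Suppose that $A\leq S$ is critical. Let $H$ be a point stabilizer in the transitive group $Y=G_0A$. The number $\nu$ of $Y$-conjugates of $S$ is at least $|Y|/(n|S|)$. These conjugates meet one another trivially, and each of them meets $H$ non-trivially because $A$ has no regular orbit.

Let $n=2$. Then $|H|>\nu\geq q(q-1)/4$, and $q\geq29$ because three primes divide $q+1$. By Dickson's theorem~\cite{Dickson}, a subgroup of $\PGL_2(q)$ not containing $\PSL_2(q)$ is reducible or has order at most $\max\{60,2(q+1),q^{3/2}\}$. Hence $H$ is reducible, and so $H\cap S=1$, a contradiction.

Let $n$ be odd. If $r\neq n$ is a prime divisor of $|S|$, then $\epsilon q$ has order $n$ modulo $r$, so $r\geq2n+1$. By Theorem~\ref{GMthm}, an element of order $n$ fixes fewer than half of the points. Thus at least half of the conjugates of $S$ contain at least $2n$ non-identity elements of $H$. This gives $|H|>n\nu\geq|Y|/|S|$, that is, $|\Omega|<|S|$. However, $G_0$ has no proper subgroup of index less than $(q^n-\epsilon)/(q-\epsilon)$; see~\cite{Coop} or~\cite[Table~5.2.A]{KL}.
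\end{proof}

\section{Case $(i)$ of Proposition~\ref{reduction}: field and graph-field automorphisms}\label{field}

\begin{proposition}
No critical subgroup satisfies Case $(i)$.
\end{proposition}

\begin{proof}
Let $x\in A$ be a field or graph-field automorphism of least prime order $r$, and write $A=\langle x\rangle\times B$. Let $K$ be the group generated by the $p$-elements of $\cent{G_0}x$. By~\cite[4.9.1]{GLS}, $K$ is an adjoint group of Lie type and $\cent Xx$ is its group of inner-diagonal automorphisms. Taking $x$ in standard form, the standard field and graph automorphisms and their products that commute with $x$ restrict to automorphisms of $K$ that are not inner-diagonal, unless they are powers of $x$. Hence $\cent AK=\langle x\rangle$.

By Lemma~\ref{exchange}(b), $K$ is not admissible, so it is not simple or it appears in the list in Definition~\ref{adm}. The group $B$ embeds in $\Aut(K)$ and its order has at least two prime divisors, which excludes $\PSL_2(2)$ and $\PSL_2(3)$. Also $K\neq{}^2B_2(2)$, because $G_0\neq\Alt(6)$. Two possibilities remain, and $s=3$ in both.

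\smallskip
\noindent\textsc{Case $K\in\{\PSU_3(2),\Sp_4(2),\PSL_4(2)\}$ and $|B|\in\{6,10,15\}$.}
Here $q=2^r$, and the fixed sets of the three subgroups of prime order of $A$ cover $\Omega$. By Theorem~\ref{LSthm}, $q=4$ and these sets partition $\Omega$ into thirds. As $r=2$, we have $|B|=15$ and $B\leq K=\Alt(8)$. Say $B=\langle a,b\rangle$, with $a=(1\,2\,3)$ and $b=(4\,5\,6\,7\,8)$.

The set $\Sigma=\Fix(b)$ is the complement of $\Fix(x)\cup\Fix(a)$, so it is invariant under the simple group $E=\Alt(\{4,\ldots,8\})$. Since $b\in E$, the group $E$ fixes $\Sigma$ pointwise. By Theorem~\ref{LSthm}, $\Sigma=\Fix(h)$ for every $h\in E\setminus\{1\}$. So $\Sigma$ is invariant under the centralizers in $K$ of $(4\,5\,6)$ and $(6\,7\,8)$, which generate $K$. Then $K$ fixes $\Sigma$ pointwise, whereas $a$ moves every point of $\Sigma$.

\smallskip
\noindent\textsc{Case $K=\PSL_2(q_1)$ with $q_1\in\{4,5,9\}$, and $|B|=6$.}
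Here $r\geq5$, so the choice of $x$ gives $B\leq\cent Xx=\PGL_2(q_1)$. This forces $q_1=5$. Now $S=\cent XB$ is a Singer subgroup of order $5^r+1$, and $\cent Sx=B$. We have $S=B\times S_1$ with $|S_1|$ prime to $6$, so $1\neq S_1=[S_1,x]\leq G_0$.

The set of points with trivial stabilizer in $B$ is $S_1$-invariant. It is fixed pointwise by $x$, and therefore by $[S_1,x]$. Hence $B\times\langle v\rangle$ is critical for any $v\in S_1$ of prime order, contrary to Lemma~\ref{singer}.
\end{proof}

\section{Case $(ii)$ of Proposition~\ref{reduction}: graph automorphisms}

\begin{proposition}
No critical subgroup satisfies Case $(ii)$.
\end{proposition}

\begin{proof}
The order of $B$ is prime to $|x|$ and has at least two prime divisors. By Lemma~\ref{exchange}(b), it is enough to find an admissible subgroup $K$ on which $B$ acts faithfully. The classes and centralizers of graph automorphisms are given in~\cite[Tables~4.5.1 and~4.7.3A, Proposition~4.9.2]{GLS}.

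\smallskip
\noindent\textsc{Case $G_0=\PSL_n^\epsilon(q)$ with $n\neq4$, or $G_0=\POmega_8^+(q)$ with $|x|=3$.}
Here $B\leq\cent Xx\leq L$ for an $x$-invariant subgroup $L$ of $X$, as follows.
\[
\begin{array}{c|l}
&L\\\hline
|x|=2,\ p\neq2&\mathrm{PGSp}_n(q)\text{ or }\mathrm{PGO}^\eta_n(q)\\
|x|=2,\ p=2&\Sp_{2\lfloor n/2\rfloor}(q)\\
|x|=3&G_2(q)\text{ or }\PGL_3^\pm(q)
\end{array}
\]
Indeed we take $L=\cent Xx$, unless $|x|=p$ and $x=\gamma t$ with $\gamma$ a standard graph automorphism and $t$ a long root element of $\cent X\gamma$. In that case we take $L=\cent X\gamma$.

None of $\PGL_2(q)$ with $q\in\{2,3,4,5,9\}$, $\Sp_4(2)$ or $\PGU_3(2)$ can occur as $L$, because it would have no element of order $|B|$. So $L$ is almost simple, its socle is not alternating, and this socle serves as $K$.

\smallskip
\noindent\textsc{Case $G_0=\POmega_{2m}^\epsilon(q)$ with $m\geq3$ and $|x|=2$.}
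This includes $\PSL_4^\epsilon(q)$. Let $V$ be the orthogonal module, with quadratic form $\varphi$. Since $|B|$ is odd, $B\leq G_0$. We identify $B$ with its lift of odd order to $\Omega(V)$, which commutes with a similarity $\hat x$ inducing $x$.

Suppose that $B$ fixes a non-singular eigenvector $e$ of $\hat x$. Then the stabilizer of $e$ in $\Omega(V)$ gives an $x$-invariant subgroup $K\cong\Omega_{2m-1}(q)$ of $G_0$ containing $B$. It is not $\Omega_5(2)\cong\Sym(6)$, which has no element of order $|B|$, so it is admissible and we are done.

Let $p=2$. We may take $\hat x$ to be an involution in $\mathrm{O}(V)\setminus\Omega(V)$. Then $U=[V,\hat x]$ has odd dimension and $U\leq\cent V{\hat x}=U^\perp$. The bilinear form $(v,w+w^{\hat x})$ has odd rank, so it is not alternating. Since $(v,v+v^{\hat x})=\varphi(v+v^{\hat x})$, the form $\varphi$ does not vanish on $U$. The singular vectors of $U$ therefore form a $B$-invariant hyperplane of $U$. A $B$-invariant complement to it is spanned by a suitable vector $e$.

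Let $p$ be odd. There are two kinds of graph involution. For the first, $m$ is odd and the centralizer of $\hat x$ in $\mathrm O(V)$ is $\mathrm O_m(q^2)$. Then $B\leq K=\Omega_m(q^2)$, and $K$ is admissible because $\Omega_3(9)\cong\Alt(6)$ cannot contain $B$.

For the second, $V=V_1\perp V_2$, where the $V_i$ are eigenspaces of $\hat x$ of odd dimension. Choose $y\in B$ of prime order different from $p$. We may assume that $y$ acts non-trivially on $V_1$. If $B$ induces a $p'$-group on $V_1$, then $\cent{V_1}B$ is non-degenerate of odd dimension and contains a suitable $e$. Otherwise $B$ induces on $V_1$ a group of order divisible by $p|y|$. As $\mathrm{SO}_3(q)\cong\PGL_2(q)$ has no element of that order, $\dim V_1\geq5$. Then $\Omega(V_1)$ is admissible and violates Lemma~\ref{exchange}(c).
\end{proof}

\section{Case $(iii)$ of Proposition~\ref{reduction}: subgroups normalizing a $p$-group}

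\begin{proposition}\label{unipotent}
A critical subgroup $A\leq X$ has order prime to $p$. Moreover, $A$ centralizes every admissible subgroup of order divisible by $p$.
\end{proposition}

\begin{proof}
Suppose that $A=\langle u\rangle\times D$ with $|u|=p$. Let $x\in D$ have the largest possible prime order $r$. Since $s\geq3$, we have $r\geq5$ if $p=2$. Put $Q={\bf O}_p(\norm X{\langle u\rangle})$. This group centralizes $u$, and $N=[Q,x]\neq1$ by Lemma~\ref{local}(a). We verify the hypothesis of Lemma~\ref{coprime}. Let $y\in D$ have prime order and let $K$ be a Lie component of $\cent{G_0}y$.

If $u$ centralizes $K$, then $K$ and $\cent Qy$ normalize each other, so $[K,\cent Qy]\leq{\bf O}_p(K)=1$. As $\Zent K$ is a $p'$-group, it follows that $\cent Qy$ lies in the product of the Lie components not centralized by $u$.

Suppose that neither $u$ nor $x$ centralizes $K$. Then $K$ has an inner-diagonal automorphism of order $pr$, so it is not of type $A_1$. Nor is it of type ${}^2A_2(2)$, $B_2(2)$ or $A_3(2)$, because $\PGU_3(2)$, $\Sym(6)$ and $\Alt(8)$ have no element of order $2r$ with $r\geq5$. Thus $K$ is admissible, contrary to Lemma~\ref{exchange}(c).

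Hence $x$ centralizes $\cent Qy$, as required. By Lemma~\ref{two}, some point $\alpha$ is moved by both $u$ and $N$. Since $N$ centralizes $u$, every point of $\alpha^N$ is moved by $u$. By Lemma~\ref{coprime}, one of these points has trivial stabilizer in $D$. It lies in a regular $A$-orbit, a contradiction.

For the second statement, let $K$ be admissible and let $v\in K$ have order $p$. If $\cent AK\neq A$, then $\cent AK\times\langle v\rangle\leq X$ is critical by Lemma~\ref{exchange}(a). This contradicts the first statement.
\end{proof}

\begin{proposition}
No critical subgroup satisfies Case $(iii)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{local}(a), $A$ normalizes a $p$-subgroup $Q$ of $G_0$ with $\cent XQ\leq Q$. Let $x\in A$ have the largest possible prime order $r$. As $A$ is a $p'$-group and $s\geq3$, either $p\geq7$ or $r\geq7$.

Let $y\in A$ have prime order, and suppose that $x$ acts non-trivially on a Lie component $K$ of $\cent{G_0}y$. If $p\geq7$, then $K$ is admissible. The same holds if $r\geq7$, since then $r$ divides neither an index in Definition~\ref{adm} nor the order of an inner-diagonal automorphism of one of the four small groups in Lemma~\ref{local}(b). This contradicts Proposition~\ref{unipotent}.

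So $x$ centralizes $\cent Qy$ for every such $y$. Since $[Q,x]\neq1$, Lemma~\ref{coprime} gives a regular $A$-orbit, a contradiction.
\end{proof}

\section{Case $(iv)$ of Proposition~\ref{reduction}: anisotropic tori}

\begin{proposition}
No critical subgroup satisfies Case $(iv)$.
\end{proposition}

\begin{proof}
Here $A$ centralizes no element of order $p$ in $G_0$. By Proposition~\ref{unipotent}, it therefore suffices to find one admissible subgroup of order divisible by $p$.

The $p'$-group $A$ lies in a maximal torus $S$ of $X$. We use the description of maximal tori in~\cite[Chapter~3]{Carter}, and we write the roots in the usual coordinates $\varepsilon_i$. The Frobenius map acts on the roots relative to $S$ by a signed permutation $w$ of the $\varepsilon_i$. Since $S$ lies in no proper parabolic subgroup, $w$ fixes no non-zero vector in the span of the roots. Thus $w$ is an $n$-cycle in the linear case, $-w$ is a permutation with all cycles of odd length in the unitary case, and all cycles of $w$ are negative in the other cases. Let $d=d_1\geq\cdots\geq d_k$ be the cycle lengths. Outside the linear case,
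\begin{equation}\label{order}
|S|\ \text{ divides }\ (q^{d_1}+1)\cdots(q^{d_k}+1).
\end{equation}

We choose coordinates so that the longest cycle is $\varepsilon_i\mapsto\epsilon\,\varepsilon_{i+1}$, with indices modulo $d$, when $G_0=\PSL_n^\epsilon(q)$, and is $\varepsilon_1\mapsto\cdots\mapsto\varepsilon_d\mapsto-\varepsilon_1$ otherwise. The table gives a $w$-invariant closed subsystem and the type of the corresponding subgroup $K$ of $G_0$, which is normalized by $S$. All indices lie in $\{1,\ldots,d\}$, and $\ell$ is a prime divisor of $d$.
\[
\begin{array}{l|l|l}
&\text{Roots}&\text{Type of }K\\\hline
d=1&\text{any root and its negative}&\mathrm{SL}_2(q)\\
\text{linear or unitary, }d>1&\varepsilon_i-\varepsilon_j,\ \ i\equiv j\bmod d/\ell&\mathrm{SL}^\epsilon_\ell(q^{d/\ell})\\
\text{symplectic, }d>1&\pm2\varepsilon_i&\mathrm{SL}_2(q^d)\\
\text{orthogonal, }d\text{ even}&\pm\varepsilon_i\pm\varepsilon_{i+d/2}&\mathrm{SL}_2(q^d)\\
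\text{orthogonal, }d>1\text{ odd}&(-1)^i\varepsilon_i-(-1)^j\varepsilon_j&\mathrm{SU}_d(q)
\end{array}
\]

We have $K=G_0$ only if $G_0$ is linear or unitary and $n=d$ is prime, which Lemma~\ref{singer} excludes. Since $s\geq3$, it follows from~\eqref{order} that $q\geq29$ if $d=1$. It also follows that $K$ is not of type $\mathrm{SU}_3(2)$, for then $q=2$, $d=3$ and $S$ would be a $\{3,5\}$-group. So $K$ is a proper quasisimple subgroup of $G_0$.

Finally, if $K/\Zent K$ is alternating, then $K$ has type $\mathrm{SL}_2(4)$ or $\mathrm{SL}_2(9)$. In that case $p\leq3$, so $6$ does not divide $|A|$. Hence $K$ is admissible.
\end{proof}

All four cases of Proposition~\ref{reduction} are impossible. This proves Theorem~\ref{AS}, and with it Theorem~\ref{main}.

\end{document}
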